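\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Fu}{\mathcal W^u}
\newcommand{\Fs}{\mathcal W^s}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Prob}{\mathrm{Prob}}
\DeclareMathOperator{\Ad}{Ad}
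\DeclareMathOperator{\diag}{diag}

\title{Transverse Measures for Minimal Unstable Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the unique ergodicity theorem of Bowen and Marcus does not extend to partially hyperbolic systems, even accessible ones. We construct a real analytic, conservative and accessible diffeomorphism whose strong foliations are both minimal, and whose strong unstable foliation carries uncountably many ergodic transverse measures and uncountably many ergodic Gibbs $u$-states. The same construction gives an explicit map in dimension five with minimal strong foliations, whose transverse measures are in bijection with the invariant measures of a geodesic flow.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This article concerns the relation between density and equidistribution of strong unstable leaves. A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$, a Riemannian metric and constants $\gamma_1\leq 1\leq\gamma_2$ such that
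\[
\|Df(v^s)\|<\gamma_1\leq\|Df(v^c)\|\leq\gamma_2<\|Df(v^u)\|
\]
for all unit vectors $v^\ast\in E^\ast$. The bundles $E^s,E^u$ are tangent to foliations $\Fs,\Fu$. A foliation is \emph{minimal} if all its leaves are dense, and $f$ is \emph{accessible} if any two points are joined by a finite concatenation of paths contained in leaves of $\Fs$ or $\Fu$.

\begin{definition}
A \emph{transverse measure} for $\Fu$ is a non-zero family of Radon measures on the local transversals of $\Fu$ that is preserved by holonomy. It is \emph{ergodic} if it spans an extremal ray in the cone of transverse measures. The foliation is \emph{uniquely ergodic} if this cone is a single ray.
\end{definition}

Transverse measures exist because the leaves have polynomial growth \cite{Plante}. Closely related to them are the \emph{Gibbs $u$-states} of Pesin and Sinai \cite{PS}: the $f$-invariant probabilities whose conditional measures along $\Fu$ are absolutely continuous. In the hyperbolic case the situation is described by the following extension of Furstenberg's theorem on the horocycle flow \cite{Fur73}.

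\begin{theorem*}[Bowen--Marcus \cite{BM}]
If the strong unstable foliation of an Anosov diffeomorphism or an Anosov flow is minimal, then it is uniquely ergodic.
\end{theorem*}

Minimality also yields uniqueness for several classes of partially hyperbolic maps. For $\mathcal C^2$ maps it implies that there is only one Gibbs $u$-state when the center is mostly contracting \cite{BV}, or when $f$ is an isometry along the center \cite{Dol}. When the center expands, one also asks that $E^s\oplus E^u$ be non-integrable. Under this assumption Alvarez, Leguil, Obata and Santiago \cite{ALOS} proved, for Anosov diffeomorphisms of $\T^3$ close to conservative ones, that a fully supported ergodic Gibbs $u$-state is the SRB measure. These results lead to the following problem, to which we know of no previous answer.

\begin{problem}
Let $f$ be a smooth, accessible partially hyperbolic diffeomorphism with minimal unstable foliation. Is $\Fu$ uniquely ergodic? Is the Gibbs $u$-state unique?
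\end{problem}

Both answers are negative.

\begin{theoremA}
There exists a real analytic, volume preserving, partially hyperbolic diffeomorphism $f$ of a closed manifold with the following properties.
\begin{enumerate}
\item $f$ is accessible, and it is mixing with respect to the volume.
\item Both $\Fs$ and $\Fu$ are minimal.
\item $\Fu$ has uncountably many pairwise non-proportional ergodic transverse measures.
\item $f$ has uncountably many ergodic Gibbs $u$-states. Each of them has full support and maximizes the unstable entropy.
\end{enumerate}
\end{theoremA}

The manifold is $\T^2\times\SL_6(\R)/\Gamma$ and the map is given by an explicit formula. Without accessibility the construction fits in dimension five, and the resulting set of measures is a familiar one. Write the unit tangent bundle of a closed orientable hyperbolic surface $\Sigma$ as $T^1\Sigma=\SL_2(\R)/\Gamma$, so that the geodesic and horocycle flows are the left actions of
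\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad n_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
On $\T^2=\R^2/\Z^2$ consider the function
\begin{equation}\label{eq:alpha}
\alpha(x)=-\sin^2\pi x_1-\sin^2\pi x_2 .
\end{equation}

\begin{theoremB}
Let $A\in\SL_2(\Z)$ have sufficiently large trace, and define
\[
f:\T^2\times T^1\Sigma\to\T^2\times T^1\Sigma,\qquad f(x,y)=(Ax,\ n_1a_{\alpha(x)}y).
\]
Then $f$ is partially hyperbolic, and the following hold.
\begin{enumerate}
\item The volume is invariant and mixing, and both $\Fs$ and $\Fu$ are minimal.
\item $\Fu$ is the orbit foliation of a continuous flow, whose invariant probabilities are exactly the Gibbs $u$-states of $f$.
\item The set of these probabilities is affinely homeomorphic to the set of invariant probabilities of the geodesic flow of $\Sigma$.
\end{enumerate}
\end{theoremB}

Thus a minimal unstable foliation can have as rich a set of measures as any dynamical system.

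\begin{corollaryB}
For the map of Theorem B, every metrizable Choquet simplex is affinely homeomorphic to a closed face of the set of Gibbs $u$-states.
\end{corollaryB}

Let us describe the mechanism in the setting of Theorem B. The horocycle direction is contracted over every point of $\T^2$ except the fixed point $0$, where $\alpha$ vanishes. This is enough to remove the term $n_1$ from $f$ by a change of coordinates that is defined almost everywhere and respects unstable leaves. In the new coordinates, moving along an unstable leaf only displaces $y$ along its geodesic, so every invariant measure of the geodesic flow gives a transverse measure. Over $0$ the term $n_1$ cannot be removed. It forces the closure of each leaf to contain a full horocycle, and this gives minimality.

\paragraph{Comparison with other works.}
Minimality of strong foliations is now known for large classes of maps; see the recent works of Avila, Crovisier and Wilkinson \cite{ACW} and of Crovisier and Potrie \cite{CP}. On the measure theoretic side, the experiments of Gogolev, Maimon and Kolmogorov \cite{GMK} were followed by the rigidity theorems for Gibbs $u$-states in \cite{Katz,ALOS}. Transverse measures and Margulis families for strong foliations are studied in \cite{UVYY,BSYY,Hum}. Theorem A shows that the conclusion of \cite{ALOS} has no analogue for general partially hyperbolic maps. The obstruction is not a lack of Margulis measures: our unstable leaves carry a continuous family of volumes that $f$ expands by a constant factor.

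Several of our ingredients have well known antecedents. Obtaining a minimal system from a non-minimal one through a measurable, discontinuous conjugacy is the idea of Furstenberg's skew products \cite{Fur61}. There the conjugacy comes from small divisors. Ours is the stationary solution of an affine recursion, as in Kesten \cite{Kes}. The same device produces non-homogeneous stationary measures for random walks on solvable groups; see \cite{EL} for that context. Limits of holonomies along homoclinic orbits were used by Parry \cite{Parry}, and the proof of Theorem \ref{thm:classification} is an essential value argument of the kind used by Guivarc'h \cite{Gui}.

\paragraph{Organization of the rest of the article.}
In Section \ref{sec:construction} we define both maps and describe their invariant foliations. Minimality and accessibility are proved in Section \ref{sec:topology}. In Section \ref{sec:measures} we find all the transverse measures. Section \ref{sec:applications} deals with Gibbs $u$-states, completes the proofs of the main results and lists some questions. The lattice needed for Theorem A is constructed in the Appendix, which is independent of the dynamical arguments.

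\section{Skew products with values in the affine group}\label{sec:construction}

\subsection{The fibers}

We treat the two theorems together. In both, $X=G/\Gamma$ is a compact homogeneous space, $\mathfrak g$ is the Lie algebra of $G$, and we fix $Z,E\in\mathfrak g$, an element $g\in G$ and subgroups $R^u,R^s$ of $G$. The matrix units are denoted by $E_{ij}$.

\smallskip
\noindent\textbf{Case A.} Here $G=\SL_6(\R)$ and
\begin{gather*}
Z=\diag\left(0,\tfrac32,\tfrac12,-\tfrac12,-\tfrac32,0\right),\qquad E=E_{23}+E_{34}+E_{45},\\
g=\diag(e^{\kappa},1,1,1,1,e^{-\kappa}),\qquad R^u=I+\R E_{16},\qquad R^s=I+\R E_{61}.
\end{gather*}
The number $\kappa>0$ is chosen in \eqref{eq:constants}, and $\Gamma$ is given by Proposition \ref{pro:lattice} below.

\smallskip
\noindent\textbf{Case B.} Here $X=T^1\Sigma$, $G=\SL_2(\R)$, $Z=\diag(\frac12,-\frac12)$ and $E=E_{12}$. We put $g=I$, $\kappa=0$ and $R^u=R^s=\{I\}$.

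\smallskip
In both cases $[Z,E]=E$. Setting $a_t=\exp tZ$ and $n_s=\exp sE$, we get
\[
a_tn_sa_{-t}=n_{e^ts}.
\]
Let $N=\{n_s\}$ and $B=\{n_sa_t\}$. The group $B$ is closed in $G$, and it commutes with $g$, $R^u$ and $R^s$. We denote its Lie algebra by $\mathfrak b$, and by $\chi:B\to\R$ the homomorphism $\chi(n_sa_t)=t$. We also let $B$ act on $\R$ by affine maps,
\[
(n_sa_t)\cdot r=e^tr+s .
\]

In Case A, let $L\cong\SL_2(\R)^3$ be the subgroup of $G$ acting by $\SL_2(\R)$ on each of the coordinate planes with indices $\{1,6\}$, $\{2,5\}$ and $\{3,4\}$. It contains $g$, every $a_t$ and $R^u$, but it does not contain $N$.

\begin{proposition}\label{pro:lattice}
There is a cocompact lattice $\Gamma$ in $\SL_6(\R)$ such that, on $X=\SL_6(\R)/\Gamma$,
\begin{enumerate}
\item each of the groups $NR^u$ and $NR^s$ acts minimally;
\item $L$ has uncountably many compact orbits, each carrying an $L$-invariant probability.
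\end{enumerate}
\end{proposition}

The proof is in the Appendix. In Case B the first property also holds: it is Hedlund's theorem on the minimality of the horocycle flow \cite{Hed}. In both cases we will use the Howe--Moore theorem \cite{HM}, according to which the matrix coefficients of $G$ on zero-mean functions in $L^2(X)$ tend to zero at infinity.

\begin{lemma}\label{lem:discrete}
Let $\theta\neq0$ and $\ast\in\{s,u\}$. If $Y\subset X$ is non-empty, closed and $R^\ast$-invariant, and $n_\theta Y=Y$, then $Y=X$.
\end{lemma}

\begin{proof}
The set $\bigcup_{|s|\leq|\theta|}n_sY$ is closed and $NR^\ast$-invariant, so it equals $X$. By the Howe--Moore theorem $n_\theta$ is ergodic for the Haar measure, hence some point has a dense $n_\theta$-orbit. This point lies in one of the sets $n_sY$. That set is closed and $n_\theta$-invariant, so it is $X$.
\end{proof}

\subsection{The diffeomorphism and its invariant foliations}

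With $\alpha$ as in \eqref{eq:alpha}, define $b:\T^2\to B$ by
\[
b(x)=n_1a_{\alpha(x)}.
\]
Note that $\alpha(0)=0$ and that $\alpha<0$ elsewhere. Give $\mathfrak g$ the Hilbert--Schmidt norm and let $C\geq1$ be an upper bound for $\|\Ad b(x)^{\pm1}\|$, $x\in\T^2$. Choose $\kappa$ (in Case A), and then $A\in\SL_2(\Z)$ with eigenvalues $\lambda,\lambda^{-1}$, so that
\begin{equation}\label{eq:constants}
e^{\kappa}>C^2\quad\text{(in Case A)},\qquad\lambda>Ce^{\kappa}.
\end{equation}
Let $v^u,v^s$ be unit eigenvectors of $A$, with eigenvalues $\lambda_u=\lambda$ and $\lambda_s=\lambda^{-1}$.

\smallskip
\noindent\textbf{Standing notation.} From now on $M=\T^2\times X$ and
\[
f:M\to M,\qquad f(x,y)=(Ax,\ g\,b(x)\,y).
\]
This is a real analytic diffeomorphism, and it preserves the product of the Haar measures.

\smallskip
Identify $T_yX$ with $\mathfrak g$ by $\zeta\mapsto\frac{d}{dt}\big|_{t=0}\exp(t\zeta)y$. Since $g$ commutes with $B$,
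\begin{equation}\label{eq:derivative}
D_{(x,y)}f(v,\zeta)=\big(Av,\ \Ad(gb(x))\zeta+\partial_vb(x)\,b(x)^{-1}\big).
\end{equation}
For $\ast\in\{s,u\}$ there is a continuous $\eta^\ast:\T^2\to\mathfrak b$ such that
\begin{equation}\label{eq:eta}
\lambda_\ast\,\eta^\ast(Ax)=\Ad(b(x))\,\eta^\ast(x)+\partial_{v^\ast}b(x)\,b(x)^{-1}.
\end{equation}
Indeed, solving for $\eta^u(Ax)$, respectively for $\eta^s(x)$, turns \eqref{eq:eta} into a fixed point equation for a contraction of $\mathcal C^0(\T^2,\mathfrak b)$ of ratio at most $C/\lambda$. By \eqref{eq:derivative}, the continuous vector field $V^\ast(x,y)=(v^\ast,\eta^\ast(x))$ satisfies $Df(V^\ast)=\lambda_\ast V^\ast\circ f$.

In Case A write $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$, where $\Ad g$ acts on $\mathfrak g_j$ as multiplication by $e^{j\kappa}$. Then $\mathfrak g_2=\R E_{16}$, $\mathfrak g_{-2}=\R E_{61}$, and $\mathfrak g_{-1}$ is spanned by the $E_{i1},E_{6i}$ with $2\leq i\leq5$. Each $\mathfrak g_j$ is preserved by $\Ad B$. We set
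\[
E^s=\R V^s\oplus\mathfrak g_{-2}\oplus\mathfrak g_{-1},\qquad E^c=\mathfrak g_0\oplus\mathfrak g_1,\qquad E^u=\R V^u\oplus\mathfrak g_2 .
\]
In Case B we set $E^s=\R V^s$, $E^c=\mathfrak g$ and $E^u=\R V^u$.

\begin{lemma}\label{lem:ph}
The map $f$ is partially hyperbolic with respect to this splitting.
\end{lemma}

\begin{proof}
Use the continuous metric that agrees with the given one on $\mathfrak g$ and makes $V^s,V^u$ orthonormal and perpendicular to $\mathfrak g$. All the summands above are invariant and mutually perpendicular. On $E^c$ the derivative multiplies norms by a factor in $[C^{-1},Ce^\kappa]$. By \eqref{eq:constants} the factor is $\lambda>Ce^\kappa$ on $V^u$ and $\lambda^{-1}<C^{-1}$ on $V^s$. In Case A it is at least $C^{-1}e^{2\kappa}>Ce^\kappa$ on $\mathfrak g_2$, and at most $Ce^{-\kappa}<C^{-1}$ on $\mathfrak g_{-2}\oplus\mathfrak g_{-1}$. The gaps persist for a nearby smooth metric.
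\end{proof}

The field $V^\ast$ generates the continuous flow
\[
\psi^\ast_t(x,y)=(x+tv^\ast,\ H^\ast(x,t)\,y),
\]
where $H^\ast(x,t)\in B$ solves the linear equation $\partial_tH^\ast=\eta^\ast(x+tv^\ast)H^\ast$ with $H^\ast(x,0)=I$. We have
\begin{equation}\label{eq:equivariance}
H^\ast(Ax,\lambda_\ast t)\,b(x)=b(x+tv^\ast)\,H^\ast(x,t),
\end{equation}
because by \eqref{eq:eta} both sides solve the same linear equation in $t$, and they agree at $t=0$. Put $c^\ast=\chi\circ H^\ast$. Applying $\chi$ to \eqref{eq:equivariance}, iterating, and using that $c^\ast(x,t)\to0$ uniformly in $x$ as $t\to0$, we obtain
\begin{equation}\label{eq:c}
\begin{aligned}
c^u(x,t)&=\sum_{j\geq1}\Big(\alpha\big(A^{-j}(x+tv^u)\big)-\alpha(A^{-j}x)\Big),\\
c^s(x,t)&=\sum_{j\geq0}\Big(\alpha(A^{j}x)-\alpha\big(A^{j}(x+tv^s)\big)\Big).
\end{aligned}
\end{equation}

Let $G$ act on $M$ through the second coordinate. A $\mathcal C^1$ curve tangent to a strong bundle stays in one leaf, so the leaves of $\mathcal W^\ast$ are invariant under $\psi^\ast$ and $R^\ast$. The flow $\psi^u$ commutes with $R^u$, and together they define a continuous, locally free action $\Psi$ of $\R^d$, where $d=\dim E^u\in\{1,2\}$. Its orbits are open in the leaves of $\Fu$, and therefore \emph{the leaves of $\Fu$ are the orbits of $\Psi$}. Moreover,
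\begin{equation}\label{eq:scaling}
f\circ\psi^u_t=\psi^u_{\lambda t}\circ f,\qquad f\circ(I+rE_{16})=(I+e^{2\kappa}rE_{16})\circ f,
\end{equation}
where the second identity refers to Case A.

\section{Minimality and accessibility}\label{sec:topology}

\subsection{Holonomy along a homoclinic orbit}

Write a non-zero vector of $\Z^2$ as $\tau_uv^u-\tau_sv^s$, and let $z\in\T^2$ be the common projection of $\tau_uv^u$ and $\tau_sv^s$. The eigenlines of $A$ are irrational, so $z\neq0$. The distance from $A^kz$ to $0$ is $O(\lambda^{-|k|})$, and hence
\begin{equation}\label{eq:delta}
\delta:=\sum_{k\in\Z}\alpha(A^kz)\in(-\infty,0).
\end{equation}
The points $\lambda^k\tau_uv^u=A^kz$ and $\lambda^k\tau_sv^s=A^{-k}z$ tend to $0$ in $\T^2$ as $k\to+\infty$. The next lemma says that, at these return times, the holonomy moves along $N$ in an arithmetic progression.

\begin{lemma}\label{lem:homoclinic}
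For $\ast\in\{s,u\}$ there exist $h\in B$, $\theta\neq0$ and a sequence $\varepsilon_k\to I$ in $B$ such that
\[
H^\ast(0,\lambda^k\tau_\ast)=\varepsilon_k\,n_{k\theta}\,h\qquad(k\geq0).
\]
\end{lemma}

\begin{proof}
Let $h_k=H^\ast(0,\lambda^k\tau_\ast)$. Since $b(0)=n_1$, equation \eqref{eq:equivariance} gives
\[
h_{k+1}=b(A^kz)\,h_k\,n_{-1}\quad(\ast=u),\qquad h_{k+1}=b(A^{-k-1}z)^{-1}\,h_k\,n_{1}\quad(\ast=s).
\]
Put $\iota=1$ in the first case and $\iota=-1$ in the second. In both, $h_{k+1}=e_k\,n_\iota h_kn_{-\iota}$ with $e_k\in B$ and $\|e_k-I\|=O(\lambda^{-k})$. Thus $w_k=n_{-\iota k}h_kn_{\iota k}$ satisfies
\[
w_{k+1}=\big(n_{-\iota(k+1)}\,e_k\,n_{\iota(k+1)}\big)\,w_k .
\]
The norm of $n_{\pm k}$ grows polynomially in $k$, so the factor in parentheses tends to $I$ exponentially fast. Hence $w_k$ converges exponentially fast to some $h\in B$. For the same reason, $\varepsilon_k:=n_{\iota k}(w_kh^{-1})n_{-\iota k}$ tends to $I$. Now
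\[
h_k=\varepsilon_k\,n_{\iota k}\,h\,n_{-\iota k}=\varepsilon_k\,n_{k\theta}\,h,\qquad\theta=\iota\,(1-e^{\chi(h)}).
\]
By \eqref{eq:c}, $\chi(h)=\lim_kc^\ast(0,\lambda^k\tau_\ast)=\iota\delta$. This is non-zero by \eqref{eq:delta}, so $\theta\neq0$.
\end{proof}

\begin{proposition}\label{pro:minimal}
The foliations $\Fs$ and $\Fu$ are minimal.
\end{proposition}

\begin{proof}
Let $Y\subset M$ be a non-empty closed union of leaves of $\mathcal W^\ast$, and let $Y_0=\{y:(0,y)\in Y\}$. The linear flow in the direction $v^\ast$ is minimal, so $Y$ projects onto $\T^2$ and we can pick $y\in Y_0$. By Lemma \ref{lem:homoclinic},
\[
\psi^\ast_{\lambda^k\tau_\ast}(0,y)=(\lambda^k\tau_\ast v^\ast,\ \varepsilon_k\,n_{k\theta}\,hy)\in Y\qquad(k\geq0).
\]
The first coordinate tends to $0$ and $\varepsilon_k\to I$. Therefore $Y_0$ contains the $\omega$-limit set $K$ of $hy$ under $n_\theta$, which is non-empty and satisfies $n_\theta K=K$. Since $Y_0$ is closed and $R^\ast$-invariant, it contains the closure of $R^\ast K$. This closure is $X$, by Lemma \ref{lem:discrete}.

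It follows that $Y$ contains $\psi^\ast_t(\{0\}\times X)=\{tv^\ast\}\times X$ for every $t$, and so $Y=M$.
\end{proof}

\subsection{Accessibility}

\begin{proposition}\label{pro:accessible}
In Case A the map $f$ is accessible.
\end{proposition}

\begin{proof}
Let $U_{ij}=I+\R E_{ij}$ for $i\neq j$. The orbits of $U_{16}$ lie in unstable leaves. The orbits of $U_{61}$, $U_{i1}$ and $U_{6i}$, for $2\leq i\leq5$, lie in stable leaves. For distinct $i,j,l$, the commutators of $U_{ij}$ with $U_{jl}$ fill $U_{il}$. So the group generated by the listed subgroups contains $U_{1i}$ and $U_{i6}$ for $2\leq i\leq5$, and then every $U_{ij}$. It is therefore $\SL_6(\R)$, and each fiber $\{x\}\times X$ lies in one accessibility class. Finally, any fiber is carried to any other by some $\psi^s_{t}\circ\psi^u_{t'}$.
\end{proof}

\section{A characterization of transverse measures}\label{sec:measures}

In a flow box of $\Psi$, a $\Psi$-invariant measure is the product of the Lebesgue measure of $\R^d$ and a measure on the transversal. This is the usual linear correspondence between finite $\Psi$-invariant measures and transverse measures of $\Fu$. It identifies rays of transverse measures with points of the compact convex set $\Prob_\Psi(M)$ of $\Psi$-invariant probabilities, and ergodic rays with extreme points. We will compare this set with $\Prob_Q(X)$, the set of probabilities on $X$ invariant under
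\[
Q=\{a_t\}_{t\in\R}\cdot R^u .
\]

\subsection{A measurable change of coordinates}

Define $\sigma:\T^2\to[1,\infty]$ by
\[
\sigma(x)=\sum_{k\geq0}\exp\Big(\sum_{j=1}^k\alpha(A^{-j}x)\Big),
\]
and let $\Omega=\{\sigma<\infty\}$. As $\int\alpha\,d\Leb=-1$, Birkhoff's theorem gives $\Leb(\Omega)=1$. From the definition, $\sigma(Ax)=1+e^{\alpha(x)}\sigma(x)$. Hence $A\Omega=\Omega$ and
\begin{equation}\label{eq:conjb}
b(x)\,n_{\sigma(x)}=n_{\sigma(Ax)}\,a_{\alpha(x)}\qquad(x\in\Omega).
\end{equation}

\begin{lemma}\label{lem:conjH}
If $x\in\Omega$ and $t\in\R$, then $x+tv^u\in\Omega$ and
\[
H^u(x,t)\,n_{\sigma(x)}=n_{\sigma(x+tv^u)}\,a_{c^u(x,t)}.
\]
\end{lemma}

\begin{proof}
We use the action of $B$ on $\R$. Let $P_k(x)=b(A^{-1}x)\cdots b(A^{-k}x)$. The number $P_k(x)\cdot0$ is the sum of the first $k$ terms of the series $\sigma(x)$. Also, $P_k(x)$ is $1$-Lipschitz, because $\alpha\leq0$. Put $x'=x+tv^u$. Iterating \eqref{eq:equivariance}, we get
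\[
H^u(x,t)\cdot\big(P_k(x)\cdot0\big)=P_k(x')\cdot r_k,\qquad r_k=H^u(A^{-k}x,\lambda^{-k}t)\cdot0 .
\]
Since $r_k\to0$, the right side differs from $P_k(x')\cdot0$ by a quantity that tends to zero. Letting $k\to\infty$ shows that $\sigma(x')$ is finite and equals $H^u(x,t)\cdot\sigma(x)$. Thus the two sides of the claimed identity are affine maps with the same value at $0$. They also have the same slope $e^{c^u(x,t)}$.
\end{proof}

Consider the Borel automorphism of $\Omega\times X$ given by
\[
\Phi(x,y)=(x,\ n_{\sigma(x)}y).
\]
It preserves the volume and commutes with $R^u$. By \eqref{eq:conjb} and Lemma \ref{lem:conjH},
\begin{equation}\label{eq:model}
\begin{aligned}
\Phi^{-1}f\,\Phi(x,y)&=(Ax,\ g\,a_{\alpha(x)}y),\\
\Phi^{-1}\psi^u_t\,\Phi(x,y)&=(x+tv^u,\ a_{c^u(x,t)}y).
\end{aligned}
\end{equation}
The group $N$, which is responsible for minimality, does not appear in these formulas.

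\begin{corollary}\label{cor:mixing}
The volume is mixing for $f$.
\end{corollary}

\begin{proof}
By \eqref{eq:model}, $f^k$ is conjugate to $(x,y)\mapsto(A^kx,g_k(x)y)$, where $g_k(x)=g^ka_{S_k(x)}$ and $S_k=\sum_{j=0}^{k-1}\alpha\circ A^j$. For almost every $x$ we have $S_k(x)\to-\infty$, so $g_k(x)\to\infty$ in $G$. Let $\phi_1,\phi_2$ be continuous functions on $\T^2$ and $\phi_3,\phi_4$ continuous functions on $X$, and consider
\[
\int_{\T^2}\phi_1(x)\,\phi_2(A^kx)\Big(\int_X\phi_3(y)\,\phi_4(g_k(x)y)\,dy\Big)dx .
\]
By the Howe--Moore theorem the inner integral tends to $\int\phi_3\int\phi_4$, boundedly and almost everywhere. As $A$ is mixing, the whole expression tends to the product of the four integrals.
\end{proof}

\subsection{The fiber determines the transverse measures}

For $\nu\in\Prob_Q(X)$ let
\[
m_\nu=\Phi_\ast(\Leb\times\nu).
\]

\begin{theorem}\label{thm:classification}
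The map $\nu\mapsto m_\nu$ is an affine homeomorphism from $\Prob_Q(X)$ onto $\Prob_\Psi(M)$, and $f_\ast m_\nu=m_{g_\ast\nu}$.
\end{theorem}

\begin{proof}
The $\Psi$-invariance of $m_\nu$ and the formula for $f_\ast m_\nu$ follow from \eqref{eq:model}. The map is affine and injective, and it is continuous by dominated convergence. Since its domain is compact, it remains to prove that it is onto.

Let $m\in\Prob_\Psi(M)$. Its projection to $\T^2$ is invariant under an irrational linear flow, so it is $\Leb$. In particular $m(\Omega\times X)=1$, and we may disintegrate
\[
\Phi^{-1}_\ast m=\int_{\T^2}\delta_x\times\nu_x\,dx .
\]
By \eqref{eq:model} and uniqueness of the disintegration, for every $t$ we have
\begin{equation}\label{eq:nux}
\nu_{x+tv^u}=a_{c^u(x,t)}\,\nu_x\qquad\text{for almost every }x,
\end{equation}
where $a_r\nu$ denotes the push forward of $\nu$ by $a_r$.

\smallskip
\noindent\textbf{Claim.} For almost every $x$, the measure $\nu_x$ is invariant under all $a_r$.

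\smallskip
Let $z$ be the homoclinic point of Section \ref{sec:topology}, and put
\[
\Delta(w)=\sum_{i\in\Z}\Big(\alpha(A^iw+A^iz)-\alpha(A^iw)\Big),\qquad w\in\T^2.
\]
The series converges uniformly and each term has zero integral. So $\Delta$ is continuous and $\int\Delta\,d\Leb=0$, while $\Delta(0)=\delta<0$. Hence $\Delta(\T^2)$ is an interval with non-empty interior.

Take $t_k=\lambda^k\tau_u$, so that $t_kv^u=A^kz$ in $\T^2$. Substituting $i=k-j$ in \eqref{eq:c} gives
\[
c^u(x,t_k)=\Delta(A^{-k}x)+O(\lambda^{-k}),
\]
uniformly in $x$. Fix a metric $\rho$ for the weak topology on the compact space of probabilities on $X$. The map $x\mapsto\nu_x$ is measurable and $A^kz\to0$, so Lusin's theorem gives $\int\rho(\nu_{x+A^kz},\nu_x)\,dx\to0$. By \eqref{eq:nux} and the uniform continuity of $(r,\nu)\mapsto a_r\nu$ on compact sets,
\[
\int_{\T^2}\Theta(x,A^{-k}x)\,dx\longrightarrow0,\qquad\text{where }\ \Theta(x,w)=\rho(a_{\Delta(w)}\nu_x,\nu_x).
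\]
The function $\Theta$ is bounded, measurable in $x$, and continuous in $w$ with a modulus independent of $x$. It is therefore a uniform limit of finite sums of products $\phi(x)\phi'(w)$ of bounded measurable functions. Since $A$ is mixing, the integrals above converge to $\iint\Theta(x,w)\,dx\,dw$, and so this double integral vanishes.

Thus, for almost every $x$, the continuous function $\Theta(x,\cdot)$ is identically zero. For such $x$ the subgroup $\{r:a_r\nu_x=\nu_x\}$ contains the interval $\Delta(\T^2)$, so it is $\R$. The claim is proved.

\smallskip
Now \eqref{eq:nux} says that $x\mapsto\nu_x$ is invariant under the linear flow. By ergodicity it is almost everywhere equal to a single measure $\nu$, which is invariant under all $a_r$. So $\Phi^{-1}_\ast m=\Leb\times\nu$. Since $\Phi$ commutes with $R^u$, the measure $\nu$ is also $R^u$-invariant, and $m=m_\nu$.
\end{proof}

\section{Applications and concluding remarks}\label{sec:applications}

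\subsection{Gibbs \texorpdfstring{$u$}{u}-states}

Let $J^u=|\det Df|_{E^u}|$, computed in a smooth metric. We use three known facts about $\mathcal C^2$ partially hyperbolic diffeomorphisms.
\begin{enumerate}
\item The ergodic components of a Gibbs $u$-state are Gibbs $u$-states \cite[Section 11.2]{BDV}.
\item The conditional measures of a Gibbs $u$-state on unstable plaques have densities whose ratio at two points $q,p$ is $\prod_{k\geq1}J^u(f^{-k}p)/J^u(f^{-k}q)$ \cite{PS,BDV}.
\item The Gibbs $u$-states are exactly the invariant probabilities that maximize $h^u_m(f)-\int\log J^u\,dm$, where $h^u_m(f)$ is the entropy along $\Fu$ \cite[Theorem C]{HWZ}.
\end{enumerate}

\begin{proposition}\label{pro:gibbs}
For an $f$-invariant probability $m$ the following are equivalent.
\begin{enumerate}
\item $m$ is a Gibbs $u$-state.
\item $m$ maximizes the unstable entropy.
\item $m=m_\nu$ for some $\nu\in\Prob_Q(X)$ with $g_\ast\nu=\nu$.
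\end{enumerate}
Such a measure has full support.
\end{proposition}

\begin{proof}
The action $\Psi$ carries the Lebesgue measure of $\R^d$ to a measure on each unstable leaf. Its density $\varrho$ with respect to the Riemannian volume of the leaf is a positive continuous function on $M$. By \eqref{eq:scaling}, $f$ expands these measures by the constant factor $\lambda e^{2\kappa}$, that is,
\[
J^u=\lambda e^{2\kappa}\,\frac{\varrho}{\varrho\circ f}.
\]
So $\int\log J^u\,dm$ does not depend on $m$, and the first two conditions are equivalent by the third fact above.

The product in the second fact telescopes to $\varrho(q)/\varrho(p)$. Hence $m$ is a Gibbs $u$-state if and only if its conditional measures are proportional to the Lebesgue measure of $\R^d$. This means that $m$ is $\Psi$-invariant, which is the third condition by Theorem \ref{thm:classification}. Finally, the support of a $\Psi$-invariant measure is a closed union of unstable leaves, so it is $M$ by Proposition \ref{pro:minimal}.
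\end{proof}

\begin{proof}[Proof of Theorem A]
Take $f$ as in Case A. Partial hyperbolicity and the first two items are Lemma \ref{lem:ph}, Propositions \ref{pro:minimal} and \ref{pro:accessible}, and Corollary \ref{cor:mixing}.

By Proposition \ref{pro:lattice} there are uncountably many compact $L$-orbits in $X$ with an $L$-invariant probability. Recall that $L$ contains $Q$ and $g$. The elements of $\Prob_Q(X)$ supported on one such orbit form a non-empty closed face, which contains an extreme point. Distinct orbits are disjoint, so $\Prob_Q(X)$ has uncountably many extreme points. The third item follows from Theorem \ref{thm:classification}.

The same argument applies to $\{\nu\in\Prob_Q(X):g_\ast\nu=\nu\}$. By Proposition \ref{pro:gibbs} the set of Gibbs $u$-states has uncountably many extreme points, all with full support and maximal unstable entropy. They are ergodic for $f$, by the first fact recalled above.
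\end{proof}

\begin{proof}[Proof of Theorem B and Corollary B]
In Case B we have $g=I$, the action $\Psi$ is the flow $\psi^u$, and $Q$ acts as the geodesic flow. The theorem follows from Lemma \ref{lem:ph}, Proposition \ref{pro:minimal}, Corollary \ref{cor:mixing}, Theorem \ref{thm:classification} and Proposition \ref{pro:gibbs}. Periodic measures are dense among the invariant probabilities of the geodesic flow \cite{Sig}, so the latter form the Poulsen simplex. Every metrizable Choquet simplex is affinely homeomorphic to a closed face of it \cite{LOS}.
\end{proof}

\subsection{Epilogue}

In Theorem A the center is large and contains the expanded directions $\mathfrak g_1$. These are reached by $su$-paths, as brackets of $\mathfrak g_2$ with $\mathfrak g_{-1}$, but the singular Gibbs $u$-states are not spread along them. The map is not center bunched, whereas the map of Theorem B is center bunched when $\lambda>C^2$. This leaves room for a positive result under stronger hypotheses.

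\begin{question}
Let $f$ be smooth, accessible and center bunched, with $\Fu$ minimal. Is $\Fu$ uniquely ergodic? Is this true at least when $\dim E^c=1$?
\end{question}

Our construction also needs a center direction that is contracted on average but not uniformly. If $\alpha$ were negative everywhere, then $\sigma$ would be continuous and $\Phi$ would be a topological conjugacy. No such direction exists in the following setting.

\begin{question}
Can a smooth Anosov diffeomorphism have a strong unstable foliation that is minimal but not uniquely ergodic?
\end{question}

\section{Appendix: Proof of Proposition \ref{pro:lattice}}

\paragraph{The lattice.}
The field $F=\Q(\cos\frac{2\pi}{13})$ is totally real and cyclic of degree $6$. The prime $2$ is inert in $F$, since it is a primitive root modulo $13$. Let $\varsigma$ be the Frobenius automorphism at $2$, and form the cyclic algebra
\[
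D=\bigoplus_{i=0}^5F\,\mathbf j^{\,i},\qquad\mathbf j^{\,6}=2,\qquad\mathbf j\,x=\varsigma(x)\,\mathbf j\quad(x\in F).
\]
It is central simple of degree $6$ over $\Q$, and its local invariant at $2$ has order $6$ (see \cite[Chapters 17 and 18]{Pierce}). Consequently:
\begin{itemize}
\item $D$ is a division algebra;
\item $D$ is not isomorphic to its opposite algebra, since its Brauer class has order larger than $2$.
\end{itemize}

As $F$ is totally real, we can identify $D\otimes\R$ with $M_6(\R)$ so that $F$ consists of diagonal matrices, whose entries are the six embeddings of $F$. Let $K\subset F$ be the cubic subfield. We order the embeddings so that those in positions $\{1,6\}$, $\{2,5\}$ and $\{3,4\}$ agree on $K$. Let $\mathcal O$ be an order in $D$ and
\[
\Gamma=\mathcal O\cap\SL_6(\R).
\]
We use the classical fact that, for an order in a central division algebra over a number field, the elements of reduced norm one form a cocompact lattice in the corresponding real group \cite[Chapter 4]{PR}. In particular $\Gamma$ is a cocompact lattice in $G=\SL_6(\R)$.

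\paragraph{Compact orbits.}
The centralizer $D_K$ of $K$ in $D$ is a quaternion division algebra over $K$. The algebra $D_K\otimes_\Q\R$ is the centralizer of $K$ in $M_6(\R)$, namely the algebra $M_2(\R)^3$ of our three blocks, and its norm one group is $L$. By the fact just quoted, applied to the order $\mathcal O\cap D_K$, the orbit $X_0=L\Gamma/\Gamma$ is compact and has an $L$-invariant probability.

Let $S\cong\R^2$ be the group of matrices in $G$ that are positive scalars on each block. It commutes with $L$, so each $sX_0$ with $s\in S$ is also a compact $L$-orbit with an invariant probability. If $sX_0=s'X_0$, then $s^{-1}s'\in L\gamma$ for some $\gamma\in\Gamma$. Since $S\cap L=\{I\}$, each coset $L\gamma$ contains at most one element of $S$. Each orbit therefore arises from only countably many $s$, and the second item follows.

\paragraph{Minimality.}
We need a well known lemma, whose proof we recall.

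\begin{lemma}\label{lem:rankone}
Let $H\subset\SL_n(\C)$ be a connected algebraic group acting irreducibly on $\C^n$. If its Lie algebra $\mathfrak h$ contains a matrix of rank one, then $H$ is $\SL_n(\C)$ or the group of a symplectic form.
\end{lemma}

\begin{proof}
An irreducible algebra of traceless matrices is semisimple. The rank one elements define a non-empty, closed, $H$-invariant subset of $\mathbb P(\mathfrak h)$. A Borel subgroup therefore fixes the line of some $e\otimes\varphi\in\mathfrak h$. The vectors $e$ and $\varphi$ are then highest weight vectors of $\C^n$ and of its dual; call their weights $\omega$ and $\omega'$. The weight $\omega+\omega'$ is the highest root of a simple ideal of $\mathfrak h$. Both summands are dominant, so $\omega$ vanishes on any other simple ideal, which would then act trivially. Hence $\mathfrak h$ is simple.

The highest root of a simple Lie algebra is a fundamental weight, except in type $A_r$, where it is $\omega_1+\omega_r$, and in type $C_r$, where it is $2\omega_1$. So $\mathfrak h$ is of one of these two types, and $\C^n$ is its standard representation or the dual one.
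\end{proof}

Let $V$ be $NR^u$ or $NR^s$, let $q\in G$, and put $V'=q^{-1}Vq$. We must show that $V'\Gamma$ is dense in $G$. The group $V'$ is connected and unipotent. It contains an element with a Jordan block of size $4$, and its Lie algebra contains a matrix of rank one.

By Ratner's orbit closure theorem \cite{Rat}, the closure of $V'\Gamma$ is $J\Gamma$, for a closed connected subgroup $J\supset V'$ in which $J\cap\Gamma$ is a lattice. By the Borel density theorem, in the form of \cite[Section 4.7]{Morris}, the Zariski closure of a lattice in a closed subgroup of $\SL_n(\R)$ contains all the unipotent elements of that subgroup. Let $H$ be the identity component of the Zariski closure of $J\cap\Gamma$ in $\SL_6(\C)$. Then $V'\subset H$, and $\Lambda=H\cap J\cap\Gamma$ is Zariski dense in $H$.

The $\Q$-span $D'$ of $\Lambda$ is a subalgebra of $D$, hence a division algebra. Let $\ell$ be its degree over its center. The $\C$-span of $\Lambda$ is $D'\otimes_\Q\C$, a product of copies of $M_\ell(\C)$, and it contains $H$. Thus $\C^6$ is a direct sum of $H$-invariant subspaces of dimension $\ell$, and $\ell$ divides $6$. The Jordan block of size $4$ forces $\ell\geq4$. Hence $\ell=6$, $D'=D$, and $H$ is irreducible.

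Suppose that $H$ preserves a symplectic form. Taking adjoints with respect to this form is a linear anti-automorphism of $M_6(\C)$ that sends each $\gamma\in\Lambda$ to $\gamma^{-1}$. It therefore preserves $D'=D$, and gives an isomorphism of $D$ with its opposite algebra. This is impossible, so $H=\SL_6(\C)$ by Lemma \ref{lem:rankone}.

The Lie algebra of $J$ is non-zero and is normalized by the Zariski dense group $\Lambda$. It is thus an ideal of $\mathfrak{sl}_6(\R)$, and $J=G$. This proves the first item. \qed

\end{document}
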